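# Steiner systems and projective planes that are open over an arbitrary base

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theories of free Steiner systems and of free projective planes are known to be complete and stable. We prove the corresponding theorem over an arbitrary base. The theory of an infinite nondegenerate geometry that is open over a proper subconfiguration is determined by the theory of that configuration, and inherits stability, NIP and decidability from it. Consequently free products preserve elementary equivalence and these three properties, and infinite finitely presented geometries are classified up to elementary equivalence by their finite cores. We also show that free Steiner systems and free projective planes have stable, CM-trivial theories that are not equational.

## 1. Introduction

### Setting

Fix one kind of geometry: Steiner $(t,k)$-systems, where $2\le t<k$, or projective planes. We work with bipartite incidence graphs, with predicates for the two sorts, points and blocks (lines). Subsets carry the induced graph, and $AB$ abbreviates $A\cup B$. Attach numbers $(d_s,m_s)$ to each sort $s$:

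| | points | blocks |
|---|---|---|
| Steiner $(t,k)$-systems | $(1,k)$ | $(t,1)$ |
| projective planes | $(2,1)$ | $(2,1)$ |

Write $d_v,m_v$ for the numbers attached to the sort of a vertex $v$.

A graph is a *partial geometry* if, for each sort $s$, any $d_s$ distinct vertices of the other sort have at most $m_s$ common neighbours. It is a *geometry* if they always have exactly $m_s$. A geometry is *large* if it is infinite and, in the case of planes, contains a quadrangle. In a large geometry every vertex $v$ has more than $d_v$ neighbours. In a large plane it has infinitely many.

A finite nonempty set $Z\subseteq M\setminus A$ is *confined over $A$* if every $z\in Z$ has more than $d_z$ neighbours in $AZ$. If there is no such set, we write $A\le M$ and say that $A$ is *strong* in $M$, or that $M$ is *open over* $A$. The *core* $K(M)$ is the union of the sets confined over $\emptyset$, and $M$ is *open* if its core is empty. For Steiner triple systems, $(t,k)=(2,3)$, open means unconfined in the sense of [BC].

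The *free completion* $F(P)$ of a partial geometry $P$ is built in $\omega$ stages, alternating between the sorts $s$. At each stage, every $d_s$-set $U$ of the other sort with $j<m_s$ common neighbours receives $m_s-j$ new ones, adjacent exactly to $U$. The result is a geometry. The *free product* of two geometries is $A*B=F(A\sqcup B)$. We call $F(P)$ *finitely presented* if $P$ is finite. For Steiner quasigroups these are the usual algebraic notions.

### Previous results

Barbina and Casanovas [BC] proved that the theory of infinite open Steiner triple systems is complete and stable. Hyttinen and Paolini [HP] had proved this for projective planes, and Ammer and Tent [AT] for generalised polygons. The most general result I know is due to Paolini and Quadrellaro [PQ]. It covers all Steiner $(t,k)$-systems and several other geometries, and gives completeness, decidability, strict stability, the absence of a prime model and a description of forking. All these results concern geometries with empty core.

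In a related setting, Shabunin [Sha] proved that finitely presented quasigroups have decidable theories.

### New results

A *pair* $(M,\mathcal P)$ consists of a large geometry $M$, a proper subset $P\le M$, and an arbitrary relational expansion $\mathcal P$ of the graph on $P$. Its language has a predicate for $P$, and the extra relations hold only on $P$. In a given language, the pairs form an elementary class. The base $P$ may be empty, finite or infinite, and may contain arbitrary confined configurations.

**Theorem A.** *Let $(M,\mathcal P)$ be a pair.*

1. *Its complete theory is axiomatised by the axioms for pairs together with $\mathrm{Th}(\mathcal P)$ relativised to $P$. In a recursive language, it is decidable if and only if $\mathrm{Th}(\mathcal P)$ is.*
2. *Every subset of $P^n$ definable in the pair with parameters from $M$ is definable in $\mathcal P$ with parameters from $P$.*
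3. *The pair is stable if and only if $\mathcal P$ is stable, and NIP if and only if $\mathcal P$ is NIP.*

The main theorem of [BC] is the case $P=\emptyset$, $(t,k)=(2,3)$.

**Corollary B.** *In the case of planes, assume that $P$, $A$ and $B$ below contain quadrangles.*

1. *If $P\equiv Q$ are partial geometries, then $F(P)\equiv F(Q)$. If $P$ is stable, NIP or decidable, so is $F(P)$.*
2. *If $A\equiv A'$ and $B\equiv B'$ are geometries, then $A*B\equiv A'*B'$. If both factors are stable, NIP or decidable, so is $A*B$.*
3. *If $M$ is large, $M\ne K(M)$, and $M\le N$ for a geometry $N$, then $M\preccurlyeq N$.*

Part 2 is an analogue of Sela's theorems on free products of groups [Se1]. For example, $\mathbb P^2(\mathbb C)*\mathbb P^2(\mathbb C)$ is stable and decidable.

**Theorem C.** *Let $K$ be a finite partial geometry equal to its core. The large geometries with core isomorphic to $K$ are the models of a complete, decidable, stable theory $T_K$. Hence, for finite $P,Q$ with large free completions,*
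$$F(P)\equiv F(Q)\iff K(P)\cong K(Q).$$
*Moreover, $T_K$ does not have the finite cover property, interprets no infinite group, has weak elimination of imaginaries, and is CM-trivial.*

To my recollection, Ammer's thesis [Am] proves the last two properties for open generalised polygons. I claim no novelty for these two properties in open planes.

**Theorem D.** *If $M$ is a large geometry and $M\neq K(M)$, then $\mathrm{Th}(M)$ is neither equational nor superstable.*

Non-superstability was known for empty core [HP, PQ]. Non-equationality appears to be new even for free triple systems and free planes. Theorems C and D give **stable CM-trivial theories that are not equational**, and I know of no earlier example. The known stable non-equational theories come from free groups and related groups [Se2, MS], or from colourings of the free pseudospace (Hrushovski–Srour; see [MZ]). The free group and the free pseudospace are not CM-trivial.

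The other geometries considered in [PQ] are not treated here.

The orders used below are the HF-orders of [HP], which go back to Siebenmann. Deep trees were used to find generic elements in [HP] and [BC]. Viewing a structure as a reduct of an oriented one, as in Lemma 6, is an idea of Evans [Ev].

## 2. Orders and trees

Let $\operatorname{icl}(A)$ be the union of $A$ and all sets confined over $A$.

**Lemma 1.**

(a) *The relation $\le$ is transitive, and $\operatorname{icl}(A)$ is the least strong superset of $A$.*

(b) *$P\le M$ if and only if $M\setminus P$ has a linear order such that every $v\notin P$ has at most $d_v$ neighbours that are in $P$ or smaller than $v$.*

(c) *If $C=A\cap B\le B$ and no edge joins $A\setminus C$ to $B\setminus C$, then $A\le AB$.*

*Proof.* (a) If $Z$ is confined over $A$ and $A\subseteq B$, then $Z\setminus B$ is empty or confined over $B$. This gives transitivity and shows that every strong superset of $A$ contains $\operatorname{icl}(A)$. If $Z$ were confined over $\operatorname{icl}(A)$, its union with finitely many sets confined over $A$ would be confined over $A$. Then $Z\subseteq\operatorname{icl}(A)$, a contradiction.

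(b) Given such an order, the largest element of a confined set would have too many smaller neighbours. Conversely, if $P\le M$, every finite nonempty $X\subseteq M\setminus P$ has a vertex $v$ with at most $d_v$ neighbours in $PX$. Put $v$ last and order the rest of $X$ inductively. Compactness gives an order on $M\setminus P$.

(c) A subset of $B\setminus C$ confined over $A$ is confined over $C$. ∎

In particular $P\le F(P)$.

Call an order as in (b) an *order over $P$*. The neighbours counted in (b) are the *parents* of $v$, and vertices of $P$ have no parents. Every edge not contained in $P$ joins a vertex to one of its parents. Let $D_n(E)$ be the set of vertices reached from $E$ by passing to a parent at most $n$ times. It is finite when $E$ is.

**Lemma 2.** *Let $P\le M$, fix an order over $P$, and let $E\subseteq M$ be finite. Every set of size at most $n$ confined over $PE$ is contained in $D_n(E)$.*

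*Proof.* Let $Z$ be such a set. Each $z\in Z$ has a neighbour in $PEZ$ that is not a parent of $z$. That neighbour lies in $EZ\setminus P$, is larger than $z$, and has $z$ as a parent. Iterating, we reach $E$ within $n$ steps. ∎

Let $E^{[n]}$ be the union of the sets of size at most $n$ confined over $PE$. By Lemma 2 it is finite, and it is definable over $E$ in $(M,P)$. A set confined over $PA$ is confined over $PE$ for some finite $E\subseteq A$. Hence $PA\le M$ whenever $A$ is closed under parents.

Call $v$ an *$n$-root* if $D_n(v)\cap P=\emptyset$ and distinct parent-paths from $v$ of length at most $n$ have distinct endpoints.

**Lemma 3.** *Let $(M,P)$ be a pair with an order over $P$. For every $n$ there are infinitely many points $v$ that are $n$-roots and whose sets $D_n(v)$ are pairwise disjoint.*

*Proof.* We construct infinite sets $Y_n$ of $n$-roots, points for even $n$ and blocks for odd $n$, such that:

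- the sets $D_n(y)$, for $y\in Y_n$, are pairwise disjoint;
- there is a finite bound on the number of neighbours that a vertex has in $Y_n$.

This suffices, since an $(n+1)$-root is an $n$-root.

Every vertex outside $P$ has a neighbour that is not its parent. As $P\ne M$, there is an infinite increasing path outside $P$. So infinitely many points and infinitely many blocks lie outside $P$. In a Steiner system, let $Y_0$ consist of all points outside $P$.

In a plane, choose the points of $Y_0$ recursively outside $P$, with no three collinear. Given finitely many, take a line outside $P$ that does not join two of them. It has at most two points in $P$, so all but finitely many of its points are admissible choices.

Suppose $Y_n$ is given, and let $s$ be the opposite sort. Say that distinct $y,y'\in Y_n$ *conflict* if a parent of one is adjacent to the other. By the bound on neighbours, a set of $l$ elements contains $O(l)$ conflicts. By Ramsey's theorem we may shrink $Y_n$ so that there are none.

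Take infinitely many disjoint $d_s$-subsets $U$ of $Y_n$. Each has a common neighbour $w_U$ that is a parent of no member of $U$. Indeed, if $d_s\ge2$, any common neighbour will do. If $d_s=1$, use the fact that every vertex has a neighbour that is not its parent.

Thus $w_U\notin P$, and its parents are exactly the members of $U$. It is larger than every element of $D_n(U)$, so it is an $(n+1)$-root. The $w_U$ are distinct, and each vertex belongs to at most two of the finite sets $\{w_U\}\cup D_n(U)$. Hence infinitely many of these sets are pairwise disjoint. Let $Y_{n+1}$ consist of their roots. Finally, a vertex $v$ is a parent of at most one $w_U$ and has at most $d_v$ parents itself. This gives the bound on neighbours. ∎

## 3. The embedding lemma

**Lemma 4.** *Let $(N,P)$ be a $\kappa$-saturated pair, with $\kappa$ uncountable. Suppose that $P\subseteq B\le N$, that $B\le H$ for a partial geometry $H$, and that $|H\setminus P|<\kappa$. Then $H$ embeds into $N$ over $B$ with strong image.*

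*Proof.* Steps 1–3 apply to every $B$ with $P\subseteq B\le N$ and $|B\setminus P|<\kappa$. Call $x\notin B$ *free over $B$* if it has no neighbour in $B$ and $Bx\le N$.

**Step 1: there is a point free over $B$.** For finite $E\subseteq B\setminus P$ and $n\geq1$, consider the following first-order condition on a point $x$:

> $x$ is outside $PE$ and has no neighbour in $PE$, and no set of size at most $n$ confined over $PEx$ contains a neighbour of $x$.

A point satisfying all these conditions is free over $B$. Indeed, a set confined over $Bx$ would contain no neighbour of $x$, and so would be confined over $B$.

By saturation it suffices to satisfy finitely many conditions, say those for $(E_i,n_i)$. Put $E=\bigcup E_i$ and $n=\max n_i$, and fix an order over $P$. By Lemma 3 choose a point $x$ that is an $(n+1)$-root, with
$$D_{n+1}(x)\cap D_{n+1}(E)=\emptyset.$$
Then $D_n(x)$ induces a tree, and no edge joins it to $P\cup D_n(E)$.

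Let $Z$ be confined over $PE_ix$, with $|Z|\le n$. By Lemma 2, $Z\subseteq D_n(E)\cup D_n(x)$. If $Z$ met $D_n(x)$, a vertex of the intersection farthest from $x$ in the tree would have at most one neighbour in $PE_ixZ$. This is impossible. So $Z\subseteq D_n(E)$, and $x$ satisfies the conditions.

**Step 2: if $w\notin B$ has at least $d_w$ neighbours in $B$, then it has exactly $d_w$, and $Bw\le N$.** The first assertion holds because $\{w\}$ is not confined over $B$. Suppose $Z$ is confined over $Bw$. If $Z$ contains a neighbour of $w$, then $Zw$ is confined over $B$. Otherwise $Z$ itself is. Both contradict $B\le N$.

**Step 3: if $U\subseteq B$ consists of fewer than $d_s$ vertices of the sort opposite to $s$, there is $w\notin B$ of sort $s$ whose neighbourhood in $B$ is $U$, with $Bw\le N$.** First let $s$ be the sort of blocks. By Step 1, adjoin $d_s-|U|\ge1$ successive free points, forming a set $Y$. Let $w$ be a common neighbour of $UY$. It lies outside $BY$.

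By Step 2, $BYw\le N$ and the neighbourhood of $w$ in $BY$ is $UY$. Each member of $Y$ has just one neighbour in $BYw$. Hence $Bw\le BYw\le N$.

Taking $U=\emptyset$ gives free blocks. The same argument, using free blocks, now handles the sort of points.

**Step 4: the lemma holds when $H\setminus B$ is finite.** Following an order of $H$ over $B$, we reduce to the case $H=Bh$. Let $U$ be the neighbourhood of $h$ in $B$. If $|U|<d_h$, apply Step 3. If $|U|=d_h$, then $U$ has fewer than $m_h$ common neighbours in $B$, because $H$ is a partial geometry. It therefore has one in $N\setminus B$, and Step 2 applies.

**Step 5: the general case.** We have $P\le B\le H$. Introduce variables $x_h$ for $h\in H\setminus B$, and put $x_h=h$ for $h\in B$. Impose these conditions:

- The $x_h$ with $h\in H\setminus P$ are distinct, lie outside $P$, and have the sorts and adjacencies prescribed by $H$. The neighbours of $x_h$ in $P$ are exactly the finitely many neighbours of $h$ in $P$.
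- For each finite $E\subseteq H\setminus P$ and each $n$, every set of size at most $n$ confined over $P\cup\{x_h:h\in E\}$ is contained in $\{x_h:h\in E^{[n]}\}$. Here $E^{[n]}$ is computed in $H$.

These conditions are first-order and use fewer than $\kappa$ variables and parameters. Finitely many of them involve only the variables from a finite set $X\subseteq H\setminus B$. Step 4 gives an embedding $g$ of $BX$ with strong image. A set confined over $P\cup g(E)$ then lies in $g(BX)$, so it is the image of a set confined over $PE$. Thus $g$ satisfies these finitely many conditions.

By saturation all the conditions can be realised. The first group gives an embedding, and the second makes its image strong. ∎

## 4. Proofs of Theorem A and Corollary B

A subset $A$ of a pair $(M,\mathcal P)$ is *adapted* if $PA\le M$ and no edge joins $A\setminus P$ to $P\setminus A$. For any order over $P$, every set closed under parents is adapted.

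**Proposition 5.** *Let $f:A\to B$ be a graph isomorphism between adapted subsets of pairs $(M,\mathcal P)$ and $(N,\mathcal Q)$. Suppose that $f(A\cap P)=B\cap Q$ and*
$$(\mathcal P,a)_{a\in A\cap P}\equiv(\mathcal Q,f(a))_{a\in A\cap P}.$$
*Then $f$ is a partial elementary map between the pairs.*

*Proof.* First, $A$ remains adapted in any elementary extension $(M^*,\mathcal P^*)$. A vertex of $A\setminus P$ has finitely many neighbours in $P$, so it acquires no new ones in $P^*$. For finite $E\subseteq A$, the finite definable set $E^{[n]}$ is contained in $A$ and does not grow. Hence $P^*A\le M^*$.

Choose an uncountable $\kappa$ larger than $|A|$ and the size of the language. Apply the Keisler–Shelah theorem to the displayed equivalence, and then take a further common ultrapower that is $\kappa$-saturated [CK, §6.1]. We may thus assume that both pairs are $\kappa$-saturated and that $f|_{A\cap P}$ extends to an isomorphism $j:\mathcal P\to\mathcal Q$. By adaptedness, $f\cup j:PA\to QB$ is a graph isomorphism.

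Consider all graph isomorphisms $g:A'\to B'$ extending $j$, where $A'\le M$, $B'\le N$ and $|A'\setminus P|<\kappa$. They preserve all relations of the pairs. Given $v\in M$, put $H=\operatorname{icl}(A'v)$. Lemma 2, with base $A'$, shows that $H\setminus A'$ is countable. Since $A'\le H$, Lemma 4 extends $g$ to $H$ with strong image. By symmetry these maps form a back-and-forth system, and it contains $f\cup j$. ∎

An *ordered pair* is a pair expanded by an order over $P$ and unary functions $\pi_1,\dots,\pi_r$, where $r=\max_s d_s$, such that
$$\{\pi_1(v),\dots,\pi_r(v)\}\setminus\{v\}$$
is the set of parents of $v$. In particular the $\pi_i$ fix $P$ pointwise. Every pair has such an expansion, and the ordered pairs form an elementary class.

Let $\sigma,\tau,\sigma_i$ denote compositions of the $\pi_i$, possibly empty. The following formulas are *basic*:

1. $\sigma(x)=\tau(y)$;
2. "$\sigma(x)$ is a point" and "$\sigma(x)\in P$";
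3. "$\sigma_1(x_1),\dots,\sigma_l(x_l)$ lie in $P$ and satisfy $\psi$ in $\mathcal P$", where $\psi$ is a formula in the language of $\mathcal P$.

Variables may be repeated, and $l=0$ is allowed.

**Lemma 6.** *Every formula in the language of pairs is equivalent, in all ordered pairs, to a Boolean combination of basic formulas.*

*Proof.* Suppose that tuples $\bar a,\bar b$ in two ordered pairs satisfy the same basic formulas. Then $\sigma(a_i)\mapsto\sigma(b_i)$ is a well-defined bijection between their closures under parents, which are adapted sets. It commutes with the $\pi_i$, preserves sorts and membership in the base, and is elementary on the base. Two vertices not both in the base are adjacent exactly when one is a parent of the other. So the bijection is a graph isomorphism.

By Proposition 5, $\bar a$ and $\bar b$ have the same type in the language of pairs. The lemma follows by compactness. ∎

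**Proof of Theorem A.** Proposition 5 with $A=B=\emptyset$ gives the axiomatisation. The axioms for pairs are recursive, so the statement on decidability follows.

For (2), apply Lemma 6. On $P$ we have $\sigma(x)=x$, and terms in the parameters have fixed values. Hence each basic formula defines on $P$ a set definable in $\mathcal P$.

For (3), partition the variables as $(\bar x;\bar y)$. Basic formulas of the first two kinds are stable. One of the third kind is the pullback of a relation definable in $\mathcal P$ along a function of $\bar x$ and a function of $\bar y$. It is therefore stable if $\mathcal P$ is stable, and NIP if $\mathcal P$ is NIP. Both properties are preserved by Boolean combinations. The converses hold because $\mathcal P$ is definable in the pair. ∎

**Proof of Corollary B.** (1) If $F(P)$ or $F(Q)$ is finite, then $P\cong Q$ and all the claims are trivial. If $P$ is already a geometry, so is $Q$, and both equal their completions. Otherwise $(F(P),P)$ and $(F(Q),Q)$ are pairs, and Theorem A applies. In the plane case, a quadrangle survives completion because a new line has at most two points in the base.

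(2) Disjoint unions preserve elementary equivalence, stability, NIP and decidability, by the Feferman–Vaught decomposition of formulas. Apply (1).

(3) Put $P=K(M)$. Since $P\le M\le N$, both $(M,P)$ and $(N,P)$ are pairs, and $M$ is adapted in both. Apply Proposition 5 to the identity on $M$. ∎

## 5. Finite cores: proof of Theorem C

### Classification

A finite union of confined sets is confined. So the core is isomorphic to $K$ exactly when there is a copy of $K$ and no confined set has more than $|K|$ vertices. This gives a recursive axiomatisation of $T_K$.

Since $P\le F(P)$, we have $K(F(P))=K(P)$. Completing $K$ together with infinitely many isolated points shows that $T_K$ is consistent. Every model of $T_K$ forms a pair with its finite, definable core. Theorem A now gives completeness, decidability and stability, and the classification follows.

Work in a monster model $\mathbb M$ of $T_K$, and identify its core with $K$. Every strong set contains $K$, and an isomorphism between strong sets maps $K$ onto $K$. Thus Proposition 5 gives:

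$$\text{Graph isomorphisms between strong subsets of }\mathbb M\text{ are elementary.}\tag{1}$$

Call a small subset of $\mathbb M$ *closed* if it is algebraically closed in the home sort. Lemma 2 gives $\operatorname{icl}(A)=\operatorname{icl}(KA)\subseteq\operatorname{acl}(A)$, so closed sets are strong. A vertex $v$ outside a closed set has fewer than $d_v$ neighbours in it, since otherwise $v$ would be algebraic over it.

### The finite cover property

Suppose that $T_K$ has the finite cover property. By Shelah's theorem for stable theories [She, II.4.4], there is a definable family of equivalence relations $E_c$ having arbitrarily large finite numbers of classes.

Take a proper elementary extension $M\prec N$ of models. Then $M$ is closed, so $(N,M)$ is a pair. If $c\in M$ and $E_c$ has finitely many classes, all of them are represented in $M$. By compactness there are $(N^*,M^*)\succcurlyeq(N,M)$ and $c\in M^*$ such that $E_c$ has infinitely many classes in $N^*$, all represented in $M^*$.

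Choose $N'\succ M^*$ containing a new $E_c$-class. By Proposition 5, the identity on $M^*$ is elementary from $(N^*,M^*)$ to $(N',M^*)$. This is a contradiction.

### No infinite groups

We use a Ramsey argument, in the spirit of Macpherson [Ma]. Suppose that an infinite group $G$ is interpretable, and choose a real representative for each of its elements.

The base $K$ is finite. So Lemma 6 expresses every definable relation as a Boolean combination of conditions involving at most two coordinates. Hence there is a finite colouring $\chi$ of $G^2$ such that the truth of $xy=z$ depends only on
$$\big(\chi(x,y),\chi(x,z),\chi(y,z)\big).$$

Choose $g_0,g_1,\ldots\in G$ so that, for every finite nonempty $\alpha\subseteq\omega$, the increasing product $g_\alpha=\prod_{i\in\alpha}g_i$ differs from $1$. Only finitely many values must be avoided at each step. Write $\alpha<\beta$ for $\max\alpha<\min\beta$, and colour such a pair by
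$$\big(\chi(g_\alpha,g_\beta),\ \chi(g_\alpha,g_\alpha g_\beta),\ \chi(g_\beta,g_\alpha g_\beta)\big).$$

The Milliken–Taylor theorem [Mi, Ta] gives $\alpha_1<\alpha_2<\cdots$ such that all pairs $\alpha<\beta$ of finite unions of the $\alpha_i$ have the same colour. Put $x=g_{\alpha_1}$, $h=g_{\alpha_2}$ and $y=g_{\alpha_3}$. Comparing $(x,y)$ with $(x,hy)$ and with $(xh,y)$ gives
$$\chi(x,xhy)=\chi(x,xy),\qquad \chi(y,xhy)=\chi(y,xy).$$
Therefore $xy=xhy$, so $h=1$. This is a contradiction.

### Canonical bases

Write $\downarrow$ for forking independence. The next lemma extends the descriptions of forking in [HP, PQ] to finite cores.

**Lemma 7.** *Let $C\subseteq B$ be closed, and let $A\supseteq C$ be a small strong set. Then $\operatorname{tp}(A/C)$ is stationary, and $A\downarrow_C B$ if and only if*
$$A\cap B=C,\quad\text{no edge joins }A\setminus C\text{ to }B\setminus C,\quad AB\le\mathbb M.\tag{2}$$

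*Proof.* Glue a copy $A'$ of $A$ to $B$ along $C$, adding no edges. We check that the resulting graph $H$ is a partial geometry. Let $U$ be a $d_s$-set of the sort opposite to $s$.

If $U$ lies in one of $A',B$, so do all its common neighbours, because a vertex $v$ outside $C$ has fewer than $d_v$ neighbours in $C$. Otherwise all its common neighbours lie in $C$, and $|U|\ge2$. By the table, the members $u$ of $U$ then have $d_u\le2$. A member outside $C$ therefore has at most one neighbour in $C$, so $U$ has at most one common neighbour.

By Lemma 1(c), both $A'$ and $B$ are strong in $H$. By Lemma 4 we may assume that $H\le\mathbb M$. Then $A'$ satisfies (2). By (1), $A'\equiv_C A$, and all copies of $A$ over $C$ satisfying (2) have the same type $p_B$ over $B$.

If $C\subseteq B'\subseteq B$ and $B'$ is closed, Lemma 1(c) gives $A'B'\le A'B$. Thus $p_{B'}\subseteq p_B$. The union of all the $p_B$ is a global $C$-invariant extension of $\operatorname{tp}(A/C)$, so it does not fork over $C$. In a stable theory, all global nonforking extensions of a type over $C$ are conjugate over $C$. This extension is therefore the only one. ∎

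For a real tuple $a$ and a closed set $B$, put
$$X(a/B)=\operatorname{icl}(aB)\setminus B.$$
Let $\partial(a/B)$ consist of the entries of $a$ that lie in $B$, together with all neighbours of $X(a/B)$ in $B$.

**Lemma 8.** *For closed $C\subseteq B$, we have $a\downarrow_C B$ if and only if $\partial(a/B)\subseteq C$.*

*Proof.* Suppose $a\downarrow_C B$. The set $A=\operatorname{icl}(aC)$ is algebraic over $aC$, so it satisfies (2). As $AB$ is strong, $X(a/B)\subseteq A\setminus C$. The other two conditions in (2) give $\partial(a/B)\subseteq C$.

Conversely, suppose $\partial(a/B)\subseteq C$, and put $A=C\cup X(a/B)$. Then $A$ contains $a$ and satisfies (2). By Lemma 1(c), $A\le AB\le\mathbb M$, so Lemma 7 applies. ∎

**Weak elimination of imaginaries.** Let $e$ be an imaginary definable over a real tuple $a$. Choose small models $B_1,B_2$ with $e\in B_i^{\rm eq}$, such that $B_1\downarrow_e a$ and $B_2\downarrow_e aB_1$. Put $B=\operatorname{acl}(B_1B_2)$ and $C=B_1\cap B_2$. Then $C$ is closed and $C\subseteq\operatorname{acl}^{\rm eq}(e)$.

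We have $a\downarrow_e B$, so $a\downarrow_{B_i}B$ for $i=1,2$. Lemma 8 gives $\partial(a/B)\subseteq C$, and hence $a\downarrow_C B$. Since $e$ is definable over both $a$ and $B$, it is algebraic over $C$. The type $\operatorname{tp}(a/C)$ is stationary by Lemma 7, so $\operatorname{tp}(e/C)$ is stationary too. Thus $e\in\operatorname{dcl}^{\rm eq}(C)$, as required.

**CM-triviality.** By definition, we must show that
$$\operatorname{Cb}(a/A)\subseteq\operatorname{acl}^{\rm eq}(\operatorname{Cb}(a/B))$$
whenever $A\subseteq B$ are algebraically closed in $\mathbb M^{\rm eq}$ and $\operatorname{acl}^{\rm eq}(aA)\cap B=A$. By weak elimination of imaginaries we may take $a$ real and replace $A,B$ by their real parts.

Lemma 8 and weak elimination show that $\operatorname{Cb}(a/B)$ is interalgebraic with $\partial(a/B)$, and likewise for $A$. The hypothesis gives $\operatorname{icl}(aA)\cap B=A$. Hence $X(a/A)\subseteq X(a/B)$, and so $\partial(a/A)\subseteq\partial(a/B)$. This completes the proof of Theorem C. ∎

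## 6. Proof of Theorem D

Let $(N,P)$ be a sufficiently saturated elementary extension of the pair $(M,K(M))$. In this section, types are taken in the pure incidence language.

### Placing triple systems in $N$

Let $S$ be a set of points with a family of triples, any two of which share at most one point. Suppose that the points carry finitely many labels, and that the three points of each triple have different labels.

Form $H$ from the incidence graph of $S$ by adding a finite set $W$:

- In the Steiner case, $W$ consists of $t-2$ points, each adjacent to every triple.
- In the plane case, $W$ has one line for each label, adjacent to all points with that label.

Then $H$ is a partial geometry. Every point $v$ of $S$ has $d_v-1$ neighbours in $W$, and every triple $\ell$ has $d_\ell-2$. Hence a finite set is confined over a base containing $W$ if each of its points lies on at least two of its triples, and each of its triples has all three points in the set or the base.

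Say that $S$ is *constructible from* a set $X$ of points if the remaining points can be linearly ordered after $X$ so that each is the last point of at most one triple. In that case $WX$, together with the triples contained in $X$, is strong in $H$. To see this, insert every other triple immediately before its last point and apply Lemma 1(b).

If $S$ is constructible from $\emptyset$, then $\emptyset\le W\le H$. By Lemma 4 we may then assume that $P\sqcup H\le N$, with no edges between $P$ and $H$. Every strong subset of $H$ is then adapted. Proposition 5 and Lemma 1(a) give two facts:

(i) Isomorphisms between strong subsets of $H$ are elementary in $N$.

(ii) If $A\le H$, every subset of $N$ confined over a subset of $A$ is contained in $PA$.

### Non-equationality

A formula $\varphi(x;y)$ is an *equation* if there is no sequence $(x_i,y_i)_{i<\omega}$ with $\varphi(x_i,y_j)$ for all $i<j$ and $\neg\varphi(x_i,y_i)$ for all $i$. A theory is *equational* if every partitioned formula is equivalent to a Boolean combination of equations. We find two distinct types containing the same equations, using the matrix method of Müller and Sklinos [MS].

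Let $S$ have points $c_i,e_i$ for $i<\omega$. For each $(i,j)\in\omega^2$, add a *cell* of seven points
$$q_{ij},\ v_{ij},\ w_{ij},\ p_{ij},\ u_{ij},\ a_{ij},\ b_{ij}.$$
Label each point by its letter. Suppressing indices, the cell has the six triples
$$\{c,q,v\},\quad\{e,q,w\},\quad\{v,w,p\},\quad\{p,q,u\},\quad\{u,v,a\},\quad\{u,w,b\}.$$
Any two triples of $S$ share at most one point. In each of the following two orders, the six triples have distinct last points:
$$\text{forward: } c,e,q,v,w,p,u,a,b;\qquad\text{backward: } a,b,u,v,w,p,q,c,e.$$

Listing all the $c_i,e_i$ and then all the cells forward shows that $S$ is constructible from $\emptyset$. Place $H$ in $N$ as above.

The system $S$ is also constructible from $\{a_{ij},b_{ij}\}$. List that cell backward, then the remaining points labelled $c$ or $e$, and then the other cells forward. For $i\ne i'$, it is constructible from $\{a_{ij},b_{i'j'}\}$ as well. List $b_{ij}$ and $a_{i'j'}$, then both cells backward, and finish as before.

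By (i), all the tuples
$$(a_{ij};b_{i'j'},W)\quad\text{with } i\ne i'\text{ or }(i,j)=(i',j')$$
have the same type $\rho$. The remaining tuples
$$(a_{ij};b_{ij'},W)\quad\text{with } j\ne j'$$
are conjugate under automorphisms of $H$. By (i) they have a common type $\rho'$.

We claim that $\rho\ne\rho'$. Fix $i$ and $j\ne j'$. Let $Z$ consist of:

- the points $c_i,e_i$;
- the points $q,v,w,p,u$ and the first four triples of each of the cells $(i,j)$ and $(i,j')$;
- the triple $\{u,v,a\}$ of the cell $(i,j)$ and the triple $\{u,w,b\}$ of the cell $(i,j')$.

Each of these twelve points lies on at least two of these ten triples. Each of the triples has all its points in $Z\cup\{a_{ij},b_{ij'}\}$. So $\rho'(x;y,\bar z)$ contains the formula

> some set of 22 vertices confined over $xy\bar z$ contains a neighbour of $x$.

On the other hand, $Wa_{ij}b_{ij}\le H$. By (ii), every set confined over it lies in $P$, where $a_{ij}$ has no neighbour. So this formula is not in $\rho$, and the claim is proved.

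Now let $\varphi$ be an equation. The sequence $(a_{0j};b_{0j},W)_{j<\omega}$ realises $\rho$ on the diagonal and $\rho'$ off it. Thus $\varphi\in\rho'$ implies $\varphi\in\rho$. The sequence $(a_{i0};b_{i1},W)_{i<\omega}$ realises $\rho'$ on the diagonal and $\rho$ off it. Thus $\varphi\in\rho$ implies $\varphi\in\rho'$.

The distinct types $\rho$ and $\rho'$ therefore contain the same equations, and $\mathrm{Th}(M)$ is not equational. For triple systems $W=\emptyset$, so the failure already occurs in two variables of the quasigroup language.

### Non-superstability

We adapt the chain of minimal pairs in [BC, §5]. Fix an infinite cardinal $\lambda$. Let $X$ consist of points $c_\sigma,e_\sigma$ for $\sigma\in\lambda^{<\omega}$. For each $\eta\in\lambda^\omega$, add a cell with points $q^\eta_n,v^\eta_n,w^\eta_n$ and triples
$$\{q^\eta_n,v^\eta_n,w^\eta_n\},\quad
\{q^\eta_{n+1},v^\eta_n,c_{\eta|n}\},\quad
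\{q^\eta_{n+1},w^\eta_n,e_{\eta|n}\}\qquad(n<\omega).$$
Again label the points by their letters. List $X$ first and then the cells, in any order, with each cell ordered by
$$\cdots<q_{n+1}<v_n<w_n<q_n<\cdots<q_0.$$
This shows that the system is constructible from $\emptyset$, so we may place $H$ in $N$. Listing the cell $\nu$ first shows that the set $A_\nu$, consisting of $WX$ and the points and triples of that cell, is strong in $H$.

Suppose $\eta|n\ne\nu|n$. Consider the formula saying that some set of $6(n+1)$ vertices, confined over
$$\{x\}\cup W\cup\{c_{\eta|i},e_{\eta|i}:i\le n\},$$
contains a neighbour of $c_{\eta|n}$. It holds of $q_0^\eta$: take the points $v_i^\eta,w_i^\eta,q_{i+1}^\eta$ and the three displayed triples, for all $i\le n$. It fails for $q_0^\nu$ by (ii), because $c_{\eta|n}$ has no neighbour in $PA_\nu\setminus W$.

There are thus $\lambda^{\aleph_0}$ types over the set $WX$ of size $\lambda$. Since $\lambda$ was arbitrary, $\mathrm{Th}(M)$ is not superstable. ∎

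The hypothesis $M\ne K(M)$ cannot be dropped: the triple system of an infinite affine space over $\mathbb F_3$ is $\omega$-stable and equational.
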